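# One element detects all irreducible extensions of a subgroup of Out(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subgroup $H\le \mathrm{IA}_n(\mathbb Z/3)$ contains a single element that is irreducible on every extension of free factor systems on which $H$ is irreducible. This includes one-edge extensions, and so answers a question of Handel and Mosher. The proof rests on a fixed point theorem for affine actions on free groups and a Jordan–Hölder theorem for invariant filtrations.

## 1. Introduction

For a free group $A$ of finite rank, let $\mathrm{IA}(A)$ be the kernel of $\mathrm{Out}(A)\to\mathrm{Aut}(H_1(A;\mathbb Z/3))$. Thus $\mathrm{IA}(F_n)=\mathrm{IA}_n(\mathbb Z/3)$.

An *extension* is a strict inclusion $\mathcal F\sqsubset\mathcal F'$ of free factor systems. A subgroup or element preserving both systems is *irreducible* on the extension if it preserves no free factor system strictly between them. An invariant filtration $\emptyset=\mathcal F_0\sqsubset\dots\sqsubset\mathcal F_L=\{[F_n]\}$ is *maximal* if every step is irreducible.

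### Previous results

Let $H\le\mathrm{IA}(F_n)$.

* Handel and Mosher [HM, Theorem C] proved that if $H$ is finitely generated and irreducible on a *multi-edge* extension, then some element of $H$ is irreducible on it.
* Finite generation was removed by Horbez [Ho] for the extension $\emptyset\sqsubset\{[F_n]\}$, and by Guirardel and Horbez [GH] for all multi-edge extensions.
* Clay and Uyanik [CU] proved that one element works for all the multi-edge steps of one given maximal filtration. They assume finite generation, which [GH] makes unnecessary.

In a related direction, Guerch [Gue] found an element with the same polynomially growing conjugacy classes as $H$.

The irreducibility results above all exclude one-edge extensions. In the second remark after their Theorem D, Handel and Mosher ask whether Theorem C holds for *handle* extensions, the only nontrivial one-edge case. To my knowledge this question has remained open.

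### New results

**Theorem A.** *Let $H\le\mathrm{IA}(F_n)$ be any subgroup. There is $\phi\in H$ such that, for every $H$-invariant extension $\mathcal F\sqsubset\mathcal F'$, the element $\phi$ is irreducible on it if and only if $H$ is.*

So the multi-edge hypothesis can be dropped. Moreover one element works for all maximal filtrations at once, and there may be infinitely many of these. For an arbitrary $H\le\mathrm{Out}(F_n)$, applying the theorem to $H\cap\mathrm{IA}(F_n)$ gives an element that is fully irreducible wherever $H$ is.

The two main ingredients are also new. An action of a group $\Gamma$ on the set $A$ is *affine* if it has the form $\gamma\cdot x=\alpha_\gamma(x)u_\gamma$, with $\alpha_\gamma\in\mathrm{Aut}(A)$ and $u_\gamma\in A$.

**Theorem B.** *If a group acts affinely on a free group of finite rank with no finite orbit, then some element has no periodic point.*

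Put $r(A)=\operatorname{rank}A-1$ and $r(\mathcal F)=\sum_{[A]\in\mathcal F}r(A)$. The *jump* of an extension is $r(\mathcal F')-r(\mathcal F)$.

**Theorem C.** *For $H\le\mathrm{IA}(F_n)$, all maximal $H$-invariant filtrations have the same length, the same number of circle steps, and the same multiset of jumps of multi-edge steps.*

Theorem A cannot be strengthened to say that $\phi$ and $H$ have the same invariant free factors. In $F_3=\langle a,b,z\rangle$, let $\phi_w$ fix $a,b$ and send $z$ to $wzw^{-1}$, and let $H=\{\phi_w:w\in\langle a,b\rangle\}$. For $w\ne1$, the element $\phi_w$ fixes the primitive conjugacy class $[zw]$, whose $H$-orbit is infinite.

## 2. Background

The facts (F1)–(F6) are quoted from the literature.

**(F1)** [HM, Theorem B] If $\phi\in\mathrm{IA}(A)$, then every $\phi$-periodic conjugacy class is fixed. Every $\phi$-periodic free factor system is fixed, as is each of its components.

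**(F2)** ([MV]; see also [GL, Theorem 1.8].) Strict chains of fixed subgroups of sets of automorphisms of $A$ have bounded length. Hence every subgroup of $\mathrm{Aut}(A)$ has a finitely generated subgroup with the same fixed elements.

### Types of extension

Suppose $H\le\mathrm{IA}(F_n)$ is irreducible on $\mathcal F\sqsubset\mathcal F'$. By (F1), exactly one component $[B]$ of $\mathcal F'$ is not a component of $\mathcal F$. Restricting $H$ to a subgroup of $\mathrm{IA}(B)$, we may view the extension as a pair $(B,\mathcal F)$, where $\mathcal F$ is now a proper free factor system of $B$. There are four types of pair:

* *circle*: $B\cong\mathbb Z$ and $\mathcal F=\emptyset$;
* *barbell*: $B=B_1*B_2$ and $\mathcal F=\{[B_1],[B_2]\}$;
* *handle*: $B=C*\langle z\rangle$ and $\mathcal F=\{[C]\}$;
* *nonsporadic*, or multi-edge: all others.

The first three types are called *sporadic*. Their jumps are $0,1,1$. Circles and barbells have no intermediate free factor systems.

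For a barbell or a handle, the splitting is determined by $\mathcal F$. So automorphisms of $B$ preserving $\mathcal F$ act on its Bass–Serre tree $S$, extending the action of $B=\mathrm{Inn}(B)$. The group $B$ acts freely and transitively on edges. Automorphisms that are trivial on $H_1(B;\mathbb Z/3)$ act trivially on $S/B$, and hence without inversions.

### Hyperbolic spaces

Call an isometric action on a geodesic hyperbolic space *admissible* if some element is loxodromic and every non-loxodromic element has a finite orbit.

**(F3)** [CU, Theorems 5.1 and 3.1] Given finitely many admissible actions of a group, some element is loxodromic in all of them. If $\psi$ is loxodromic with fixed points $\psi^\pm$ and $\kappa\psi^+\ne\psi^-$, then $\kappa\psi^N$ is loxodromic for all large $N$.

**(F4)** ([GH], building on work of Bestvina–Feighn, Handel–Mosher and Gupta.) If $(A,\mathcal F)$ is nonsporadic, the relative free factor graph $\mathrm{FF}(A,\mathcal F)$ is hyperbolic. An element of $\mathrm{IA}(A)$ preserving $\mathcal F$ is loxodromic exactly when it is irreducible on $(A,\mathcal F)$. Every subgroup of $\mathrm{IA}(A)$ that is irreducible on $(A,\mathcal F)$ contains such an element.

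We use the quasi-isometric model of $\mathrm{FF}(A,\mathcal F)$ with an added cone vertex for each conjugacy class of proper relative free factors. The action of an irreducible subgroup is then admissible.

### Laminations

We use the terminology of [BFH, §3] and [HM]. "Attracted" means weakly attracted, and a nontrivial element is attracted if its periodic line is. Every outer automorphism has a power $\psi$ with $\psi^{\pm1}$ rotationless [FH], and we define attraction using such a power. The attracting laminations of the restriction to an invariant free factor are those carried by that factor.

Generic leaves are birecurrent and nonperiodic. Consequently:

$(*)$ If $w$ is attracted to a lamination of $\psi$ not carried by $\mathcal F$, then the classes $\psi^k[w]$ have unbounded translation length in any free splitting with vertex system $\mathcal F$.

**(F5)** [HM, Theorems F and H; Part III, §1.1] Let $\psi^{\pm1}$ be rotationless, and let $\Lambda^\pm$ be a dual lamination pair with generic leaves $\lambda^\pm$. There is a malnormal system $\mathcal A_{\rm na}$, consisting of finitely many conjugacy classes of finitely generated subgroups, that carries exactly the conjugacy classes not attracted to $\Lambda^+$. Given neighbourhoods $V^\pm$ of $\lambda^\pm$, for all large $N$ every line $\ell$ satisfies one of the following:
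$$\ell\in V^-,\qquad \psi^N\ell\in V^+,\qquad \ell\text{ is carried by }\mathcal A_{\rm na}.$$
(Theorem H gives one value of $N$. Shrinking $V^+$ to an attracting neighbourhood gives all larger values.)

Now let $\psi\in\mathrm{IA}(A)$ be irreducible on a nonsporadic pair $(A,\mathcal F)$. A rotationless power has a completely split relative train track representative $f:G\to G$ in which a filtration element realizes $\mathcal F$ [FH, Theorem 4.28]. By irreducibility, the penultimate filtration element also realizes $\mathcal F$. Since the pair is nonsporadic, the top stratum is exponentially growing.

**(F6)** ([BFH, §3]; [HM, Part I, §2 and Part III, §1.1].) In this situation:

* Exactly one attracting lamination $\Lambda^+$ is not carried by $\mathcal F$. Its dual $\Lambda^-\ne\Lambda^+$ plays the same role for $\psi^{-1}$.
* Generic leaves of $\Lambda^+$ cross every top edge and split at the endpoints of top edges. Every birecurrent leaf of $\Lambda^+$ not carried by $\mathcal F$ is generic.
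* The system $\mathcal A_{\rm na}$ is either $\mathcal F$ or $\mathcal F\cup\{[\langle c\rangle]\}$. In the second case, $c$ is represented by a boundary component of a compact surface mapped to $G$. The other boundary components represent $\psi$-periodic classes carried by $\mathcal F$.

A *member* of a subgroup system is a subgroup whose conjugacy class belongs to it. In a Cayley tree, the minimal subtrees of distinct members of a finite malnormal system of finitely generated subgroups have uniformly bounded overlaps.

**Lemma 2.1.** *In (F5), a nontrivial subgroup with no attracted element lies in one member of $\mathcal A_{\rm na}$.*

*Proof.* Each of its elements lies in some member. Suppose it contains nontrivial elements $p\in P$ and $p'\in P'$, where $P\ne P'$ are members. For large $m$, the axis of $p^mp'^m$ has long overlaps with the minimal subtrees of both $P$ and $P'$. So this element lies in no member, a contradiction. ∎

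Given $(A,\mathcal F)$, let $\mathcal P$ consist of the members of $\mathcal F$ and the maximal cyclic subgroups not carried by $\mathcal F$. Distinct groups in $\mathcal P$ intersect trivially, and each is self-normalizing. In (F6), all members of $\mathcal A_{\rm na}$ belong to $\mathcal P$.

**Lemma 2.2.** *If $\Psi\in\mathrm{Aut}(A)$ represents an element $\psi$ as in (F6), then $\Psi$ preserves at most one group in $\mathcal P$.*

*Proof.* Suppose $\Psi$ preserves $P$ and $P'$. Choose a base point in a free splitting with vertex system $\mathcal F$. For $p\in P$, the elements $\Psi^k(p)$ move the base point a bounded distance, because either $P$ is elliptic or $\Psi^k(p)=p^{\pm1}$. The same holds in $P'$, and hence for each element of $\langle P,P'\rangle$. By $(*)$ and Lemma 2.1, $\langle P,P'\rangle$ lies in one group of $\mathcal P$. So $P=P'$. ∎

## 3. Affine actions and generic elements

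Let $\Gamma$ act affinely on $A$. We use two descriptions of the action.

First, let $E=A\rtimes_\alpha\Gamma$. The maps $s(\gamma)=\gamma$ and $t(\gamma)=u_\gamma^{-1}s(\gamma)$ are homomorphic sections of $E\to\Gamma$, and
$$\gamma\cdot x=s(\gamma)\,x\,t(\gamma)^{-1}.$$
Thus $\gamma$ fixes $x$ exactly when $s(\gamma)=xt(\gamma)x^{-1}$. Conversely, any two sections define an affine action by this formula.

Second, $\Gamma$ acts by automorphisms on $\hat A=A*\langle z\rangle$, by $a\mapsto\alpha_\gamma(a)$ and $z\mapsto u_\gamma z$. The element $\gamma$ then sends $xz$ to $(\gamma\cdot x)z$.

The action has *level 3* if every $\alpha_\gamma$ is trivial on $H_1(A;\mathbb Z/3)$.

**Lemma 3.1.**

(a) *If $\Phi\in\mathrm{Aut}(A)$ is trivial on $H_1(A;\mathbb Z/3)$, then its periodic elements are fixed.*

(b) *In a level 3 affine action, the periodic points of each element are fixed. In particular, finite orbits are fixed points.*

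*Proof.* (a) Extend $\Phi$ to $A*\langle z\rangle$ by fixing $z$. If $a$ is periodic, then $[az]$ is fixed by (F1). This forces $\Phi(a)=a$.

(b) Suppose $\gamma^k$ fixes $x$, with $k\geq 1$. Write $xt(\gamma)x^{-1}=a\,s(\gamma)$ with $a\in A$. Then $(a\,s(\gamma))^k=s(\gamma)^k$, so $a$ commutes with $s(\gamma)^k$. By (a) it commutes with $s(\gamma)$. Hence $a^k=1$, and so $a=1$. ∎

Call a subset of $\Gamma$ *thin* if it lies in a finite union of cosets of subgroups, where each coset either has infinite index or does not contain $1$. By B. H. Neumann's lemma [N], cosets of infinite index can be omitted from any finite cover of a group by cosets. So $\Gamma$ is not thin.

The complement of a finite index subgroup is thin. So is $\{\gamma:\gamma p=q\}$, for distinct points $p,q$ of any $\Gamma$-set.

Fix $\psi\in\Gamma$. For $\eta,\theta\in\Gamma$ and $M,N\in\{1!,2!,3!,\dots\}$, put
$$\omega=\eta\psi\eta^{-1},\qquad \kappa=\omega^M\theta,\qquad g=\kappa\psi^N.$$
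A statement holds *generically* if it holds for all $\eta$ outside a thin set, all $\theta$ outside a thin set, all large $M$, and all large $N$. Each exceptional set or bound may depend on the earlier choices. Finitely many generic statements can always be satisfied simultaneously.

**Lemma 3.2.** *If $\Theta$ is a thin set depending only on $\psi$ and $\eta$, then generically $\kappa,g\notin\Theta$.*

*Proof.* We may assume that $\Theta$ is a single coset $Kb$, and we take $\theta\notin Kb$. If $\omega^M\theta\in Kb$ for two values of $M$, then $K$ contains a nontrivial power of $\omega$. It then contains $\omega^M$ for all large factorials $M$, and for these $\omega^M\theta\notin Kb$. So in all cases $\kappa\notin\Theta$ for large $M$. Writing $\Theta$ as a left coset, the same argument applies to $\kappa\psi^N$. ∎

We use this lemma repeatedly below. Every thin set that occurs depends at most on $\psi$ and $\eta$.

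## 4. Affine actions preserving a sporadic system

In this section $\Gamma$ has a level 3 affine action on $A$ with no fixed point, and it preserves a system $\mathcal F$ such that $(A,\mathcal F)$ is a barbell or a handle. Then $E$ acts on the Bass–Serre tree $S$.

Since $A$ acts freely and transitively on edges, each edge stabilizer $E_e$ maps isomorphically onto $\Gamma$. Let $\sigma_e:\Gamma\to E_e$ be the inverse section. For $a\in A$, an element of $E_e$ fixes $ae$ exactly when it commutes with $a$.

**Lemma 4.1.** *Let $h,h'\in E$ be hyperbolic, with axes $\ell,\ell'$. There is a constant $R$ such that, for all $\varepsilon\in E$, if $\ell\cap\varepsilon\ell'$ has length greater than $R$ then $\varepsilon\ell'=\ell$.*

*Proof.* Write the edges of $\ell$ as $a_je$, with $e\subset\ell$. Embed $A$ in $\mathrm{SL}_2(\mathbb Z)$. The conditions $\Phi(a_j)=a_j$ are polynomial equations in the images under $\Phi$ of a basis of $A$. By the Hilbert basis theorem, finitely many of them imply the rest (this is Guba's well-known argument).

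So some finite segment of $\ell$ has the same pointwise stabilizer as $\ell$. Translating by powers of $h$, the same is true of every sufficiently long segment of $\ell$.

Let $p,q$ be the translation lengths of $h,h'$. If the overlap is long enough, then for one choice of sign the element $h^{-q}\varepsilon h'^{\pm p}\varepsilon^{-1}$ fixes a long segment of $\ell$, and hence fixes $\ell$. Thus $\varepsilon h'^p\varepsilon^{-1}$ preserves $\ell$, which must be its axis. ∎

**Lemma 4.2.** *Let $h\in E$ be hyperbolic, with axis $\ell$ directed from $\ell^-$ to $\ell^+$, and let $k\in E$ satisfy $k\ell^+\ne\ell^-$. For large $N$, the element $y=kh^N$ is hyperbolic. Its axis consists of segments $y^iI$, $i\in\mathbb Z$, separated by gaps of length bounded independently of $N$. Here $I\subset\ell$ is traversed in the direction of $\ell$, and its length tends to infinity with $N$.*

*Proof.* Fix $o\in\ell$. Apart from a bounded initial piece, $[y^{-1}o,o]$ lies in $\ell$ and is positively directed. As $N\to\infty$, we have $y^{-1}o\to\ell^-$ and $yo\to k\ell^+$. So consecutive segments $[y^{i-1}o,y^io]$ have bounded overlap. Deleting the overlaps gives the axis. ∎

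**Proposition 4.3.** *If $s(\psi)$ and $t(\psi)$ are hyperbolic, then generically $g$ has no fixed point in $A$.*

*Proof.* Let $\ell$ and $\ell'$ be the directed axes of $s(\psi)$ and $t(\psi)$. Let $\Gamma_s$ and $\Gamma_t$ be their stabilizers in $\Gamma$, acting through $s$ and $t$ respectively. Generically, Lemma 4.2 applies to both $s(g)$ and $t(g)$. Suppose that
$$s(g)=xt(g)x^{-1}\quad\text{for some }x\in A.$$

**Case 1: $\Gamma_s$ and $\Gamma_t$ both have finite index.** Let $\chi,\chi':\Gamma_s\cap\Gamma_t\to\mathbb Z$ be the signed translation lengths along $\ell,\ell'$. Generically $g\in\Gamma_s\cap\Gamma_t$, so $x\ell'=\ell$ and $\chi(g)=\pm\chi'(g)$.

The kernel of a nonzero homomorphism to $\mathbb Z$ is thin, and $(\chi+\chi')(\psi)>0$. So for generic $g$ we must have $\chi=\chi'$, and $x$ respects the directions of the lines. For every $\gamma\in\Gamma_s\cap\Gamma_t$, the element $s(\gamma)^{-1}xt(\gamma)x^{-1}\in A$ then fixes $\ell$ pointwise, and so is trivial. Thus $x$ has a finite orbit, a contradiction.

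**Case 2: one of them has infinite index.** Exchanging $s$ and $t$ corresponds to inverting $x$, so assume that $\Gamma_t$ has infinite index.

The element $x$ maps the directed axis of $t(g)$ to that of $s(g)$. By Lemma 4.2, the line $x\ell'$ has a long, coherently directed overlap with some $s(g)^i\ell$. By Lemma 4.1 these lines are equal. The element $\varepsilon=s(g)^{-i}x$ therefore satisfies
$$\varepsilon\, t(g)\,\varepsilon^{-1}=s(g),\qquad \varepsilon\ell'^{\pm}=\ell^\pm,\qquad \varepsilon\,t(\kappa)\ell'^+=s(\kappa)\ell^+. \tag{1}$$
The third equation follows from the first two.

By Lemma 4.1, distinct translates of $\ell$ share no end, and likewise for $\ell'$. So generically $t(\kappa)\ell'^+\ne\ell'^+$. If $\Gamma_s$ has finite index, then generically $s(\kappa)\ell^+=\ell^+$, contradicting (1). We may therefore assume that both indices are infinite.

For generic $\eta$, each of the triples
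$$(\ell'^-,\ \ell'^+,\ t(\eta)\ell'^+)\qquad\text{and}\qquad(\ell^-,\ \ell^+,\ s(\eta)\ell^+)$$
consists of distinct ends. They span infinite tripods $Y'$ and $Y$. Let $\iota:Y'\to Y$ be the isometry matching the ends in this order. It depends only on $\psi$ and $\eta$.

For generic $\eta$ and $\theta$, the end $s(\theta)\ell^+$ differs from $s(\eta)\ell^-$, the repelling end of $s(\omega)$. So $s(\kappa)\ell^+\to s(\eta)\ell^+$ as $M\to\infty$, and similarly for $t$. By (1), once $M$ is large, **$\varepsilon$ agrees with $\iota$ on any prescribed finite subtree of $Y'$.**

Fix an edge $e\subset\ell'$, and define $x_0\in A$ by $x_0e=\iota(e)$. Then $x_0^{-1}\varepsilon$ lies in $E_e$ and projects to $g^{-i}$. Hence
$$\varepsilon=x_0\,\sigma_e(g)^{-i}. \tag{2}$$
The stabilizer of $x_0$ in $\Gamma$ has infinite index, so generically $g$ does not fix $x_0$. Let $K=\{\gamma:t(\gamma)\text{ normalizes }E_e\}$.

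*Suppose $K$ has finite index.* Generically $g\in K$. The element $t(g)\sigma_e(g)t(g)^{-1}$ lies in $E_e$ and projects to $g$, so it equals $\sigma_e(g)$. Now (1) and (2) give $x_0t(g)x_0^{-1}=s(g)$, a contradiction.

*Suppose $K$ has infinite index.* Generically $\eta\notin K$. Some edge $e'\subset Y'$ then has $E_{e'}\ne E_e$. Indeed, if every edge of $\ell'$ has stabilizer $E_e$, then no edge of $t(\eta)\ell'$ does, and $Y'$ contains a ray of that line.

Write $e'=ae$ and $\iota(e')=x_0a'e$, with $a,a'\in A$ depending only on $\psi$ and $\eta$. Generically $\varepsilon e'=\iota(e')$, so (2) gives
$$\sigma_e(g)^{-i}\,a\,\sigma_e(g)^{i}=a'. \tag{3}$$

If $a\ne a'$, choose a finite characteristic quotient of $A$ in which they differ. Generically $\sigma_e(g)$ acts trivially on this quotient, contradicting (3).

If $a=a'$, let $K'=\{\gamma:\sigma_e(\gamma)\text{ commutes with }a\}$. This subgroup is proper, because $E_{e'}\ne E_e$. It is closed under taking roots, by Lemma 3.1(a). So it has infinite index, and generically $g\notin K'$. Then (3) forces $i=0$. Hence $x=\varepsilon=x_0$, again a contradiction. ∎

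## 5. Affine actions preserving a nonsporadic system

In this section $\Gamma$ has a level 3 affine action on $A$ with no fixed point, and it preserves a system $\mathcal F$ with $(A,\mathcal F)$ nonsporadic. Assume that $\psi$ is irreducible on $(A,\mathcal F)$, and that $\psi^{\pm1}$ are rotationless in both $\mathrm{Out}(A)$ and $\mathrm{Out}(\hat A)$.

The pair $\Lambda^\pm$ of (F6) is also a dual lamination pair for the action of $\psi$ on $\hat A$. Define
$$X=\{x\in A:\ xz\text{ is not attracted to }\Lambda^+\text{ under }\psi\}.$$
This set is $\psi$-invariant. The corresponding set for $\omega$ is $\eta X$.

**Lemma 5.1.** *The set $X$ lies in a finite union of points and cosets $Px$ with $P\in\mathcal P$.*

*Proof.* Take the finite Stallings core graphs of the nonattracting system in $\hat A$, using a basis of $A$ together with $z$. If $x\in X$, then the cyclically reduced word $xz$ labels a loop in one of these graphs.

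For a given $z$-edge, the elements of $A$ labelling paths from its terminal vertex to its initial vertex form either the empty set or a coset $(Q\cap A)x_0$. Here $Q$ is a member of the nonattracting system in $\hat A$. No element of $Q\cap A$ is attracted to $\Lambda^+$. By Lemma 2.1 and (F6), this subgroup is trivial or lies in a group of $\mathcal P$. ∎

The next lemma adapts the ping-pong argument of [HM, Part IV, §1].

**Lemma 5.2.** *Let $\delta\in\Gamma$ satisfy $\delta\Lambda^+\ne\Lambda^-$. For all large $N$, every fixed point of $\delta\psi^N$ lies in $X$.*

*Proof.* We first show that $\delta\lambda^+$ is attracted to $\Lambda^+$. This line is neither periodic nor carried by $\mathcal F$. By (F6), it is not carried by the nonattracting system in $A$. If it is not attracted, then (F5) puts it in every neighbourhood of $\lambda^-$. Then $\delta^{-1}\lambda^-$ is a birecurrent leaf of $\Lambda^+$ not carried by $\mathcal F$, so it is generic. This gives $\delta\Lambda^+=\Lambda^-$, a contradiction.

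Now take a relative train track map $\hat f$ for $\psi$ on $\hat A$. For a finite path $\beta$ and a conjugacy class $y$, let $n_\beta(y)$ be the maximal number of disjoint copies of $\beta^{\pm1}$ in the circuit representing $y$.

Choose an edge $e$ of $\lambda^+$ in the stratum of $\Lambda^+$. By [BFH, Lemma 4.2.2], there is a subpath $\tau\supset e$ of $\lambda^+$ such that every path or circuit containing $\tau$ splits at the endpoints of this copy of $e$.

Choose $k$ such that $\psi^k\delta\lambda^+$ contains $\tau$. By bounded cancellation, there is a subpath $\beta$ of $\lambda^+$ such that disjoint copies of $\beta$ in any circuit $y$ give disjoint copies of $\tau$ in $\psi^k\delta y$. For all large $j$, the path $\hat f^j_\#(e)$ contains two disjoint copies of $\beta$. Hence, for all large $N$,
$$n_\beta(\psi^N\delta y)\ge 2\,n_\beta(y)\qquad\text{for all }y.$$

Let $V^+$ be the set of lines containing $\beta$. Applying the inequality to powers of $y$, we see that no class fixed by $\psi^N\delta$ has its line in $V^+$. Symmetrically, there is a neighbourhood $V^-$ of $\lambda^-$ such that, for large $N$, no class fixed by $\psi^{-N}\delta^{-1}$ has its line in $V^-$.

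Suppose $\delta\psi^N$ fixes $x$, and let $y=[xz]$. Then $y$ is fixed by $\psi^{-N}\delta^{-1}$, and $\psi^Ny$ is fixed by $\psi^N\delta$. So $y\notin V^-$ and $\psi^Ny\notin V^+$. By (F5) in $\hat A$, we conclude that $x\in X$. ∎

**Proposition 5.3.** *If no coset $Px$ with $P\in\mathcal P$ has a finite $\Gamma$-orbit, then generically $g$ has no fixed point in $A$.*

*Proof.* The group $\Gamma$ permutes these cosets, and two distinct ones share at most one point. By Lemma 5.1, the set of $\gamma$ for which $X\cap\gamma X$ is infinite is therefore thin. So generically $X\cap\eta X$ and $X\cap\kappa X$ are finite. Generically we also have $\kappa\Lambda^+\ne\Lambda^-$ and $\theta\eta\Lambda^+\ne\eta\Lambda^-$.

Suppose $g=\kappa\psi^N$ fixes $x$. By Lemma 5.2, $x\in X$. Since $\psi X=X$, it follows that $x$ lies in the finite set $X\cap\kappa X$. If a point $x$ of this set is not fixed by $\psi$, then by Lemma 3.1 the equation $\psi^N\cdot x=\kappa^{-1}\cdot x$ holds for at most one $N$. So for large $N$, our point $x$ is fixed by both $\psi$ and $\kappa$.

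Then $\omega^{-M}\cdot x$ is fixed by $\theta\omega^M$. For large $M$, Lemma 5.2 applied to $\omega$ puts this point in $\eta X$. Since $\eta X$ is $\omega$-invariant, $x\in X\cap\eta X$.

This finite set depends only on $\psi$ and $\eta$, and the stabilizers of its points have infinite index. So generically $g$ fixes none of its points, a contradiction. ∎

## 6. Proof of Theorem B

We prove a simultaneous version.

**Theorem 6.1.** *Suppose $\Gamma$ has finitely many affine actions on free groups of finite rank, none with a finite orbit, and finitely many admissible actions on hyperbolic spaces. Then some element has no periodic point in any of the affine actions and is loxodromic in all the admissible actions.*

*Proof.* We induct on the multiset of ranks of the affine actions. We use the well-founded order in which a multiset decreases when one entry is replaced by finitely many smaller entries, or by none.

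Pass to a finite index subgroup so that all the affine actions have level 3. By (F2), applied to the actions on the groups $\hat A$, some finitely generated subgroup still has no fixed point in any of them. By Lemma 3.1 it has no finite orbit either. After adding a loxodromic element for each admissible action, we may assume that $\Gamma$ is finitely generated. By Lemma 3.1, it suffices to find an element with no fixed points that is loxodromic in all the admissible actions.

For each affine action with $\operatorname{rank}A\ge2$, choose a maximal proper $\Gamma$-invariant free factor system $\mathcal F$. If $(A,\mathcal F)$ is nonsporadic, then the action on $\mathrm{FF}(A,\mathcal F)$ is admissible by (F4). If it is sporadic, then each of $s(\Gamma)$ and $t(\Gamma)$ either fixes a vertex of $S$ or contains a hyperbolic element, by finite generation [S].

There are three situations in which the induction hypothesis applies.

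**Reduction 1: the pair is sporadic, and $s(\Gamma)$, $t(\Gamma)$ fix vertices $v$, $v'$.** Consider pairs $(u,\sigma)$, where $u$ is a vertex and $\sigma$ is a section whose image fixes $u$. The group $A$ acts on these by $a(u,\sigma)=(au,a\sigma a^{-1})$. Let $\mathcal S$ be the union of the orbits of $(v,s)$, of $(v',t)$, and of all $(u,\sigma_e)$ with $u$ an endpoint of $e$. It consists of at most four orbits.

For one vertex $u$ in each $A$-orbit, choose representatives of the finitely many $A_u$-conjugacy classes of sections $\sigma$ with $(u,\sigma)\in\mathcal S$. Two distinct representatives define an affine action on $A_u$ with no fixed point, and hence with no finite orbit. Replace the action on $A$ by these actions, which have smaller rank.

Suppose $g$ has no fixed point in any of them. Then whenever $(u,\sigma),(u,\sigma')\in\mathcal S$ and $\sigma(g)=\sigma'(g)$, the sections $\sigma$ and $\sigma'$ are $A$-conjugate. If $s(g)=xt(g)x^{-1}$, this element fixes the path $e_1\cdots e_k$ from $v$ to $xv'$. So
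$$s(g)=\sigma_{e_1}(g)=\dots=\sigma_{e_k}(g)=xt(g)x^{-1}.$$
Consecutive sections in this list are $A$-conjugate. Hence so are $s$ and $t$, which means that $\Gamma$ has a fixed point in $A$. This contradiction shows that $g$ has no fixed point in $A$.

**Reduction 2: the pair is sporadic, and exactly one of $s(\Gamma)$, $t(\Gamma)$ fixes a vertex.** Replace the affine action by the admissible action on $S$ through the other section. If $g$ is loxodromic there, then $s(g)$ and $t(g)$ are not conjugate.

**Reduction 3: the pair is nonsporadic, and some coset $Px$ with $P\in\mathcal P$ has a finite orbit.** Pass to the stabilizer of this coset. It acts affinely on $Px\cong P$ with no finite orbit, and $\operatorname{rank}P<\operatorname{rank}A$. Replace the action on $A$ by this action and the action on $\mathrm{FF}(A,\mathcal F)$.

Let $g$ be given by induction, and suppose that it fixes $y\in A$. Since $g$ preserves $Px$, the element $s(g)$ normalizes $P$ and $t(g)$ normalizes $x^{-1}Px$. Also $t(g)=y^{-1}s(g)y$ normalizes $y^{-1}Py$. By (F4) and Lemma 2.2, these two conjugates of $P$ coincide. So $y\in Px$, a contradiction.

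**Conclusion.** Suppose that no reduction applies. Add to the list of admissible actions the two tree actions for each sporadic pair and the factor graph for each nonsporadic pair. By (F3), choose $\psi$ loxodromic in all of them. Replace it by a power satisfying the rotationless hypotheses of §5.

By (F3) and Lemma 3.2, generically $g$ is loxodromic in every admissible action. By Propositions 4.3 and 5.3, generically it has no fixed point in any affine action of rank at least 2. A level 3 action of rank 1 is by translations, through a nonzero homomorphism $\Gamma\to\mathbb Z$. Its kernel is thin, so generically $g$ has no fixed point there either. These finitely many generic conditions can be satisfied simultaneously. ∎

## 7. A Jordan–Hölder theorem for one automorphism

**Proposition 7.1.** *Theorem C holds for cyclic subgroups $\langle\phi\rangle\le\mathrm{IA}(F_n)$.*

By (F1), we may replace $\phi$ by a rotationless power. Fix a maximal $\phi$-invariant filtration $(\mathcal F_i)_{0\le i\le L}$. We express the quantities in Theorem C in terms of $\phi$ alone.

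**Lemma 7.2.** *The number of circle steps is the dimension of the subspace $Z\subset H_1(F_n;\mathbb Z/2)$ spanned by the $\phi$-fixed conjugacy classes.*

*Proof.* Let $Z_i$ be spanned by the fixed classes carried by $\mathcal F_i$. A circle step adds a fixed class that is homologically independent of $\mathcal F_{i-1}$, so the dimension rises by one. We show that $Z_i=Z_{i-1}$ for every other step $(B,\mathcal F)$. Let $y\in B$ represent a fixed class not carried by $\mathcal F$.

Suppose the step is nonsporadic. A fixed class is not attracted, so by (F6) $y$ is conjugate to a power of $c$. The boundary components of a compact surface sum to zero in mod 2 homology. The components other than $c$ are fixed by (F1) and carried by $\mathcal F$. So the class of $y$ lies in $Z_{i-1}$.

Suppose the step is a barbell or a handle. Choose $\Phi\in\mathrm{Aut}(B)$ representing $\phi|_B$ and fixing $y$. It preserves the directed axis of $y$ in the Bass–Serre tree. So some $\Psi=\mathrm{ad}_y^{\,p}\Phi^q$ with $q>0$ fixes this axis pointwise.

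Let $e_0,\dots,e_k=ye_0$ be consecutive edges of the axis, and write $e_j=b_je_{j-1}$ with $b_j\in B$. Then $y=b_k\cdots b_1$, and $\Psi$ fixes each $b_j$. By (F1), each class $[b_j]$ is $\phi$-fixed.

Each $b_j$ either fixes the common vertex of $e_{j-1}$ and $e_j$, or has translation length 1. In the second case the step is a handle and $b_j$ is a stable letter. Then $\mathcal F\cup\{[\langle b_j\rangle]\}$ is an invariant intermediate system, contradicting maximality. So every $b_j$ is carried by $\mathcal F$, and the class of $y$ lies in $Z_{i-1}$. ∎

Assign to each attracting lamination of $\phi$ the step at which it is first carried. By $(*)$, no lamination is assigned to a sporadic step, since $\phi$ preserves translation lengths in its Bass–Serre tree. By (F6), this assignment is therefore a bijection from the attracting laminations to the nonsporadic steps.

**Lemma 7.3.** *The jump of the step assigned to $\Lambda$ is a number $d(\Lambda)$ that depends only on $\phi$ and $\Lambda$.*

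*Proof.* Let the step be $(B,\mathcal F)$, with $f:G\to G$ as in (F6). Let $T$ be the universal cover of $G$. Let $S$ be the minimal $B$-tree obtained from $T$ by collapsing all edges except the top edges.

Let $[D]$ be the smallest free factor conjugacy class carrying $\Lambda$ [BFH, §§2.6, 3.2]. It is $\phi$-invariant and independent of the filtration. Choose $D\le B$. Let $T_D\subset T$ be its minimal subtree, and let $S_D$ be the image of $T_D$ in $S$.

*Step 1. Each top edge lies in $T_{D'}$ for exactly one $B$-conjugate $D'$ of $D$.*

There is at least one such conjugate, because a generic leaf crosses every top edge. Also, every edge of $T_D$ lies on a lift of a generic leaf contained in $T_D$. Otherwise a proper subgraph of the core graph $T_D/D$ would carry the leaf, contradicting minimality of $D$.

So if a top edge lies in $T_{D'}\cap T_{D''}$, it lies on lifted generic leaves $\lambda'\subset T_{D'}$ and $\lambda''\subset T_{D''}$. Choose a lift $\tilde f$ of $f$, with associated automorphism $\Phi$. Generic leaves split at top edges, so $\tilde f^k_\#\lambda'$ and $\tilde f^k_\#\lambda''$ share segments whose lengths tend to infinity. These lines lie in the minimal subtrees of $\Phi^k(D')$ and $\Phi^k(D'')$, both conjugates of $D$. Malnormality gives $\Phi^k(D')=\Phi^k(D'')$ for large $k$, and so $D'=D''$.

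Thus the translates of $S_D$ partition the edges of $S$, and the stabilizer of $S_D$ is $D$. In particular, $S_D/D\to S/B$ is a bijection on edges.

*Step 2. If $v\in S_D$ has $D_v=1$, then every edge at $v$ lies in $S_D$.*

Let $\Sigma$ be the bipartite incidence graph between the vertices of $S$ and the translates of $S_D$. It is a tree, as in Guirardel's skeleton construction [Gui]. The edge $(v,S_D)$ of $\Sigma$ has trivial stabilizer. Collapsing all other edge orbits gives a free splitting of $B$ in which $D$ and the members of $\mathcal F$ are elliptic.

Suppose some edge at $v$ is not in $S_D$. Every segment of $S$ lies on an axis, since the action is minimal and irreducible. So some axis enters $v$ through $S_D$ and leaves outside $S_D$. The corresponding axis in $\Sigma$ crosses $(v,S_D)$, so the free splitting is nontrivial.

The smallest free factor system carrying both $\mathcal F$ and $D$ is then proper. It is also $\phi$-invariant and strictly larger than $\mathcal F$. This contradicts irreducibility.

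*Step 3. Counting.*

If $v\in S_D$ has $D_v=1$, then Steps 1 and 2 show that $B_v$ preserves $S_D$. So $B_v=1$, and $v$ lies in no other translate of $S_D$. Hence $S_D/D\to S/B$ is also a bijection on vertices with trivial group. Computing Euler characteristics of the two graphs of groups gives
$$r(B)-r(\mathcal F)=\#\{\text{edges}\}-\#\{\text{vertices with trivial group}\}=r(D)-\sum_{v\in S_D/D,\ D_v\ne1}r(D_v).$$

By Lemma 2.1 and (F6), the maximal nontrivial subgroups of $D$ with no element attracted to $\Lambda$ are the nontrivial groups $D_v$, possibly together with some infinite cyclic groups. The latter have $r=0$. So the last sum is the sum of $r$ over the $D$-conjugacy classes of these maximal subgroups. It does not depend on the filtration. ∎

*Proof of Proposition 7.1.* The two lemmas give the statements about circle steps and jumps. The jumps of all steps sum to $n-1$. Circle steps have jump 0, while barbells and handles have jump 1. Therefore
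$$L=n-1+\dim Z-\sum_{\Lambda}\bigl(d(\Lambda)-1\bigr),$$
where the sum runs over the attracting laminations of $\phi$. This depends only on $\phi$. ∎

## 8. Proofs of Theorems A and C

We first translate handle extensions into affine actions. Let $H$ preserve a handle $(B,\{[C]\})$, where $B=C*\langle z\rangle$.

By normal forms, $B=C*\langle y\rangle$ holds exactly when $y\in Cz^{\pm1}C$. So the intermediate free factor systems are
$$\mathcal F_x=\{[C],[\langle xz\rangle]\},\qquad x\in C,$$
and they are pairwise distinct.

The restriction of $h\in H$ to $B$ has a representative that preserves $C$. It sends $z$ into $CzC$, since it is trivial on homology mod 3. Composing with an inner automorphism by an element of $C$ gives a unique representative $\Phi_h$ with $\Phi_h(C)=C$ and $\Phi_h(z)\in Cz$. By uniqueness, $h\mapsto\Phi_h$ is a homomorphism.

The formula $\Phi_h(xz)=(h\cdot x)z$ defines a level 3 affine action on $C$, and $h\mathcal F_x=\mathcal F_{h\cdot x}$. Thus a subgroup or element is irreducible on the handle exactly when it has no fixed point in $C$. By Lemma 3.1, this is equivalent to having no finite orbit.

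*Proof of Theorem A.* Among the maximal $H$-invariant filtrations, choose one of least length $L$. Its handle steps give affine actions of $H$ with no finite orbit. Its nonsporadic steps give admissible actions, by (F4). Let $\phi\in H$ be the element provided by Theorem 6.1.

Then $\phi$ is irreducible on all these steps, and it is automatically irreducible on the circle and barbell steps. So the chosen filtration is a maximal $\phi$-invariant filtration. By Proposition 7.1, every maximal $\phi$-invariant filtration has length $L$. Hence no $\phi$-invariant filtration has length greater than $L$.

Now let $H$ be irreducible on any extension $\mathcal F\sqsubset\mathcal F'$. This extension is a step of some maximal $H$-invariant filtration, whose length is at least $L$. A $\phi$-invariant system strictly between $\mathcal F$ and $\mathcal F'$ would give a $\phi$-invariant filtration of length greater than $L$. So $\phi$ is irreducible on $\mathcal F\sqsubset\mathcal F'$. The converse is immediate, since $\phi\in H$. ∎

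*Proof of Theorem C.* With $\phi$ as in Theorem A, every maximal $H$-invariant filtration is a maximal $\phi$-invariant filtration. Apply Proposition 7.1. ∎
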